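\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem{exam}{Example}[section]
\newtheorem{resprob}{Research Problem}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand\eset{\varnothing}
\newcommand\bQ{\mathbf{Q}}
\newcommand\cA{\mathcal{A}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\bbE{\mathbb{E}}
\newcommand\bbR{\mathbb{R}}
\newcommand\rk{\operatorname{rk}}
\newcommand\out{\operatorname{out}}
\newcommand\reg{\operatorname{reg}}
\newcommand\Latb{\operatorname{Lat}^{\mathrm b}}

\begin{document}

\title{Hyperbolic Dissections of Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

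\begin{abstract}
A voter in $d$-space compares $n$ candidates by testing the differences of their distances against fixed thresholds. The boundaries between her possible opinions are sheets of hyperboloids with shared foci. Zaslavsky asked for the greatest number of outcomes in the plane, and whether it is attained generically. We solve the first problem in dimensions up to three, for every system of thresholds that treats the two candidates of a pair alike. The maximum is a sum of Whitney numbers of a gain graph, the same sum that counts the regions of the Pythagorean arrangement of hyperplanes. In every dimension this sum is the exact count under an explicit condition on the candidates, and when all pairs are compared it is the maximum up to a relative error $O(n^{-2})$. It is not always the exact maximum: in every dimension $d\geq12$ there are thresholds for which it is exceeded. The answer to the second problem is no, although the maximizing positions fill almost all of a large ball.
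\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Place candidates $Q_1,\ldots,Q_n$ in Euclidean $d$-space and give each pair a positive threshold $\delta_{ij}$. A voter at $P$ prefers the nearer of $Q_i$ and $Q_j$ if their distances from $P$ differ by more than $\delta_{ij}$, and is otherwise neutral between them. How many different systems of preferences occur as $P$ moves through space? We shall show that in the plane, with equal thresholds, the greatest possible number is
\begin{equation}\label{Eplane}
1+n(n-1)+\tfrac12(n+1)n(n-1)(n-2).
\end{equation}

Without thresholds the boundaries between preferences are perpendicular bisectors, and Good and Tideman \cite{GT} found that the number of rankings is a sum of Stirling numbers. Zaslavsky \cite{PDS} allowed thresholds on the differences of \emph{squared} distances. The boundaries are then still hyperplanes. He recorded the thresholds in a gain graph $\Phi$ and proved that this ``Pythagorean'' arrangement has, for generic candidates,
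\begin{equation}\label{EN}
N_d(\Phi)=|w_0|+|w_1|+\cdots+|w_d|
\end{equation}
regions, the $w_j$ being the Whitney numbers of the first kind of the semilattice of balanced flats of $\Phi$. He noted that thresholds on the distances themselves are the natural ones, but that they lead to hyperboloids, where his method does not apply. He posed the planar case as Research Problems 10 and 11 of \cite[\S13.3]{PDS}: find the maximum, and decide whether it is attained on a dense set of candidates.

Later work has treated the sets of rankings that can occur \cite{KOTT}, the least number of rankings \cite{Car}, and rankings by sums of distances \cite{Car,ADKZ}. We know of none on the hyperbolic problem. General bounds for sign patterns of polynomials \cite{War} give $O(n^{2d})$ outcomes but no exact count.

Our answer is that \eqref{EN} governs the curved problem too. Suppose the thresholds are symmetric, meaning that $-c$ is a threshold for a pair whenever $c$ is. There may be any number of them for each pair. If $d\leq3$, the maximum number of outcomes is exactly $N_d(\Phi)$. For every $d$ it lies between $N_d(\Phi)$ and $\sum_j\binom dj|w_j|$, two sums with the same top term. If the candidates are ``separated'', which is a quantitative form of general position, then in every dimension the hyperboloids have the same intersection semilattice and the same face numbers as the generic Pythagorean hyperplanes. All this is Theorem \ref{Tmain}. The maximum is not generic (Section \ref{generic}), and the restriction on the dimension cannot be dropped (Section \ref{high}). We do not determine the exact maximum over all positions of the candidates when $d\geq4$.

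Two things make curved dissections harder than linear ones. An intersection of hyperboloids may have several components, and one outcome may occupy several regions. The theory of topological dissections \cite{CATD,Des,ER} computes a sum of Euler characteristics of regions, and so needs information about their shapes. We use instead a pair of inequalities (Section \ref{arrs}). The lower one asks only which intersections are nonempty, and the upper one asks only how many components they have. A contraction argument shows that for separated candidates every expected intersection is a single cell. For other candidates a single intersection may have too many components, but by symmetry the intersections fall into families of $2^r$, and the members of a family together lie on an intersection of $r$ quadrics. In low dimensions such a family has at most $2^r$ components in all. What one member gains, the others lose.

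\section{Arrangements of hypersurfaces}\label{arrs}

Let $\cA$ be a finite arrangement of hyperplanes in a real affine space $V$. Its \emph{flats} are $V$ and the nonempty intersections of hyperplanes. Ordered by reverse inclusion they form a semilattice $\cL(\cA)$, ranked by codimension, with M\"obius function $\mu$. We write $\mu(F)$ for $\mu(V,F)$. Its sign is $(-1)^{\rk F}$. The Whitney numbers of the first kind are
\[
w_{ij}=\sum\{\mu(G,F):\rk G=i,\ \rk F=j\},\qquad w_j=w_{0j}.
\]
For $H\in\cA$, let $\cA'=\cA\setminus\{H\}$ and let $\cA''$ be the arrangement induced in $H$. Whitney's formula, that $\mu(F)$ is the sum of $(-1)^{|S|}$ over the subsets $S\subseteq\cA$ with intersection $F$, gives the familiar recurrence
\begin{equation}\label{Emu}
|\mu_{\cA}(F)|=|\mu_{\cA'}(F)|+|\mu_{\cA''}(F)|,
\end{equation}
where a term is $0$ if $F$ is not a flat of the arrangement in question.

Now let $Y$ be a smooth manifold and $D:Y\to V$ a continuous map. We call $D$ \emph{regular} if it is smooth near $D^{-1}(\bigcup\cA)$ and transverse to every flat of positive rank. Then $X_F=D^{-1}(F)$ is empty or is a closed submanifold of codimension $\rk F$. A \emph{region} is a component of $Y\setminus D^{-1}(\bigcup\cA)$. An \emph{outcome} is a region of $\cA$ that meets $D(Y)$. Let $\reg$ and $\out$ be the numbers of regions and outcomes, and let $\beta(X)$ be the number of components of a space $X$. In our applications all sets are semialgebraic, so these numbers are finite.

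\begin{lem}\label{Lsand}
If $D$ is regular, then
\[
\sum_{F:\,X_F\neq\eset}|\mu(F)|\ \leq\ \out\ \leq\ \reg\ \leq\ \sum_F|\mu(F)|\,\beta(X_F).
\]
\end{lem}

\begin{proof}
The middle inequality is clear. For the others we adapt the deletion--restriction argument of \cite{FUTA}, using induction on $|\cA|$. Both are trivial if $\cA$ is empty. Otherwise choose $H\in\cA$. The map $D$ is regular for $\cA'$, and its restriction $X_H\to H$ is regular for $\cA''$. We use primes for the corresponding counts.

Every outcome for $\cA'$ contains an outcome for $\cA$. An outcome for $\cA''$ has the form $R\cap H$ for a unique region $R$ of $\cA'$, and by transversality $D(Y)$ meets $R$ on both sides of $H$. Hence $\out\geq\out'+\out''$.

Each region of $X_H$ is connected and two-sided, so it has just one region of $Y$ on each side. Make a graph whose vertices are the regions of $Y$ and whose edges are the regions of $X_H$. The components of this graph correspond to the regions of $Y$ with respect to $\cA'$. Hence $\reg\leq\reg'+\reg''$.

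The lemma now follows from \eqref{Emu}.
\end{proof}

Suppose $\dim Y=d$. A \emph{$k$-face} is a region of the restricted map $X_G\to G$, with respect to the arrangement induced in $G$, for some flat $G$ of rank $d-k$. Let $f_k$ be the number of $k$-faces and put
\[
m_k(F)=\sum\{|\mu(G,F)|:G\leq F,\ \rk G=d-k\}.
\]
Applying the lemma to each $G$ we get
\begin{equation}\label{Efaces}
\sum_{F:\,X_F\neq\eset}m_k(F)\ \leq\ f_k\ \leq\ \sum_F m_k(F)\,\beta(X_F).
\end{equation}
The sum of $m_k(F)$ over the flats of rank $j$ is $|w_{d-k,j}|$.

\section{Hyperboloids via gain graphs}\label{gg}

For us a \emph{gain graph} $\Phi$ on the vertices $1,\ldots,n$ is given by finite sets $R_{ij}=-R_{ji}$ of real numbers, $i\neq j$. It has one edge $e$ between $i$ and $j$ for each $c\in R_{ij}$, and the \emph{gain} of $e$ is $\phi(e;i,j)=c=-\phi(e;j,i)$. We call $\Phi$ \emph{symmetric} if $R_{ij}=-R_{ij}$ for all pairs. Zero gains are allowed.

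To the edge $e$ belongs the hyperplane $x_i-x_j=\phi(e;i,j)$ of $\bbR^n$. These hyperplanes form the affinographic arrangement $\cA(\Phi)$, whose semilattice is the semilattice $\Latb\Phi$ of balanced flats \cite[\S10]{PDS}. From now on, flats and Whitney numbers are those of $\cA(\Phi)$. The edges whose hyperplanes contain a flat $F$ form a subgraph, whose components partition the vertices into the \emph{blocks} of $F$. Any maximal forest in that subgraph has $\rk F$ edges, and its hyperplanes intersect in $F$. Put
\[
N_{d,k}(\Phi)=\sum_{j=d-k}^d|w_{d-k,j}|,\qquad N_d(\Phi)=N_{d,d}(\Phi).
\]
By \cite[Thm.\ 10.2]{PDS}, $N_{d,k}(\Phi)$ is the number of $k$-faces of a generic Pythagorean arrangement in $\bbE^d$ with gain graph $\Phi$.

Given reference points $\bQ=(Q_1,\ldots,Q_n)$ in $\bbE^d$, let
\[
d_i(P)=|P-Q_i|,\qquad D=(d_1,\ldots,d_n):\bbE^d\to\bbR^n .
\]
The \emph{hyperbolic arrangement} of $\Phi$ consists of the sets
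\[
h(e)=\{P:d_i(P)-d_j(P)=\phi(e;i,j)\},
\]
which are the inverse images under $D$ of the hyperplanes of $\cA(\Phi)$. Suppose $Q_i\neq Q_j$ and the gain is $c$. Then $h(e)$ is a perpendicular bisector if $c=0$, one sheet of a hyperboloid of revolution with foci $Q_i$ and $Q_j$ if $0<|c|<|Q_i-Q_j|$, and empty if $|c|>|Q_i-Q_j|$. We write $\out(\Phi;\bQ)$ for the number of outcomes, and
\[
M_d(\Phi)=\max\{\out(\Phi;\bQ):\bQ\in(\bbE^d)^n\}.
\]
We say $\bQ$ is \emph{regular} if no reference point lies on any $h(e)$ and $D$ is regular. In that case $X_F=\eset$ whenever $\rk F>d$.

\begin{lem}\label{Lreg}
Almost every $\bQ$ is regular. For any $\bQ$, regular or not, we have $\out(\Phi;\bQ')\geq\out(\Phi;\bQ)$ for all $\bQ'$ near $\bQ$.
\end{lem}

\begin{proof}
Moving $Q_i$ changes $d_i$ alone, so $(P,\bQ)\mapsto D(P)$ is a submersion on the open set where $P$ is not a reference point. By the parametric transversality theorem \cite[Ch.\ 2, \S3]{GP}, for almost every $\bQ$ the map $D$ is transverse to every flat away from the reference points. The condition $Q_k\in h(e)$ confines a focus of $h(e)$ with index other than $k$ to a sphere determined by the other points, so it holds only on a null set. The second statement is true because an outcome is defined by strict inequalities.
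\end{proof}

Thus a bound on $\out(\Phi;\bQ)$ from above that holds almost everywhere in an open set holds throughout that set.

Orient each edge $e$, say from $i$ to $j$, and write $c_e=\phi(e;i,j)$ and $a_e=Q_j-Q_i$.

\begin{defn}
A forest $T$ in $\Phi$ is \emph{separated} if
\begin{equation}\label{Esep}
\Big|\sum_{e\in T}\lambda_ea_e\Big|>\sum_{e\in T}|\lambda_ec_e|\qquad\text{for all nonzero }\lambda\in\bbR^T .
\end{equation}
The reference points are \emph{separated} if every forest with at most $d$ edges is.
\end{defn}

When all gains are zero, \eqref{Esep} says that the vectors $a_e$ are linearly independent. This is the condition behind the ``ideal general position'' of \cite[\S5]{PDS}. It holds for almost every $\bQ$, because the vectors along a forest can be prescribed freely. Since the left side of \eqref{Esep} grows under dilation and the right side does not,
\begin{equation}\label{Edilate}
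\text{for almost every $\bQ$, the points $\rho\bQ$ are separated for all large $\rho$.}
\end{equation}

\section{Hyperbolic dissections}\label{main}

We can now state the main theorem.

\begin{thm}\label{Tmain}
Let $\Phi$ be a gain graph and let $d\geq1$.
\begin{enumerate}
\item[(a)] If $\bQ$ is regular and separated, then $X_F$ is homeomorphic to $\bbR^{d-\rk F}$ for every flat $F$ of rank at most $d$, and the nonempty intersections of the hyperbolic arrangement form a semilattice isomorphic to ranks $0$ through $d$ of $\Latb\Phi$. Moreover $f_k=N_{d,k}(\Phi)$ for all $k$, and $\out(\Phi;\bQ)=N_d(\Phi)$. Each outcome occupies exactly one region.
\item[(b)] If $\Phi$ is symmetric, then
\[
\sum_{j=0}^d|w_j|\ \leq\ M_d(\Phi)\ \leq\ \sum_{j=0}^d\binom dj|w_j| .
\]
\item[(c)] If $\Phi$ is symmetric and $d\leq3$, then $M_d(\Phi)=N_d(\Phi)$. Furthermore $f_k\leq N_{d,k}(\Phi)$ for all $k$ and almost every $\bQ$.
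\end{enumerate}
\end{thm}

The proof takes four lemmas. The first is a relative, by projective duality, of the theorems on common tangent hyperplanes to separated convex bodies \cite{Bis,Cap}. In our situation there is a short direct proof.

Squaring $d_i=d_j+c_e$ gives
\begin{equation}\label{Elin}
a_e\cdot P=c_e\,d_j(P)+\kappa_e,\qquad\kappa_e=\tfrac12\big(c_e^2+|Q_j|^2-|Q_i|^2\big).
\end{equation}
If $|c_e|<|a_e|$, then \eqref{Elin} is equivalent to $P\in h(e)$, since the other root, $d_i+d_j=-c_e$, violates the triangle inequality. When the vectors $a_e$ of a forest $T$ are independent and $s\in\bbR^T$, let $u(s)$ be the unique vector in their span such that $a_e\cdot u(s)=s_e$ for all $e\in T$.

\begin{lem}\label{Lcell}
A forest $T$ is separated if and only if its vectors $a_e$ are independent and $|u(s)|<1$ for every $s=(\pm c_e)_{e\in T}$. If it is separated, then $\bigcap_{e\in T}h(e)$ is homeomorphic to $\bbR^{d-|T|}$.
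\end{lem}

\begin{proof}
Condition \eqref{Esep} implies independence. If $u(s)=\sum\lambda_ea_e\neq0$, it also gives $|u(s)|^2=\sum\lambda_es_e<|u(s)|$. Conversely, given $\lambda\neq0$, choose the signs in $s$ so that every $\lambda_es_e\geq0$. Then
\[
\sum|\lambda_ec_e|=u(s)\cdot\sum\lambda_ea_e<\Big|\sum\lambda_ea_e\Big|.
\]

Suppose $T$ is separated. Then $|c_e|<|a_e|$ for each $e$. By convexity there is $\theta<1$ such that $|u(s)|\leq\theta$ whenever $|s_e|\leq|c_e|$ for all $e$. Let $A$ be the span of the $a_e$ and write $P=P_0+P_1$ with $P_0\perp A$ and $P_1\in A$. The equations \eqref{Elin} for $e\in T$ say that
\[
P_1=u\Big(\big(c_e\,d_{j(e)}(P_0+P_1)+\kappa_e\big)_{e\in T}\Big),
\]
where $j(e)$ is the head of $e$. Each $d_j$ is $1$-Lipschitz, so the right side is a $\theta$-Lipschitz function of $P_0+P_1$. By the contraction principle there is exactly one solution $P_1$ for each $P_0$, and it depends continuously on $P_0$. The intersection is therefore the graph of a continuous function on $A^\perp$.
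\end{proof}

Now let $\Phi$ be symmetric and let $F$ be a flat. Choose a root $a$ in each block $B$. Then $F$ is defined by equations $x_i-x_a=v_i$ for $i\in B\setminus\{a\}$. Call $B$ \emph{tilted} if some of its $v_i$ are nonzero, and let $r$ be the number of tilted blocks. Negating the coordinates in a block carries the hyperplanes of $\cA(\Phi)$ that contain $F$ to hyperplanes of $\cA(\Phi)$, so it carries $F$ to a flat. By negating any set of tilted blocks we obtain $2^r$ pairwise disjoint flats, the \emph{family} of $F$. The intervals below them in $\Latb\Phi$ are isomorphic, so rank, $|\mu|$ and $m_k$ are constant on a family. Let $X_{[F]}$ be the union of the $X_{F'}$ for $F'$ in the family. These sets are closed and disjoint, so $\beta(X_{[F]})$ is the sum of the $\beta(X_{F'})$.

\begin{lem}\label{Lfamily}
Let $\bQ$ be regular, let $F$ have rank $j$ and $r$ tilted blocks, and suppose $X_{[F]}\neq\eset$. There are an affine subspace of dimension $d-j+r$, and $r$ polynomials on it of degree at most $2$, such that $X_{[F]}$ is a union of components of their common zero set and their differentials are independent along $X_{[F]}$.
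\end{lem}

\begin{proof}
In a block with root $a$ put $L_i=d_i^2-d_a^2-v_i^2$. This is an affine function of $P$. If the block is not tilted, impose the equations $L_i=0$ for $i\neq a$. If it is tilted, choose $b$ with $v_b\neq0$ and impose
\[
L_b^2-4v_b^2d_a^2=0,\qquad v_bL_i-v_iL_b=0\quad(i\neq a,b).
\]
Altogether we have $r$ equations of the first, quadratic, kind and $j-r$ affine ones. Up to sign they are the same for every flat in the family. Let $Z$ be their solution set.

Define
\[
g_i=L_i-2v_id_a=(d_i-d_a-v_i)(d_i+d_a+v_i).
\]
On $X_F$ the second factor is $2d_i$, which is not zero because $\bQ$ is regular. By transversality, then, the $g_i$ define $X_F$ near each of its points and have independent differentials there. Our equations are $g_i=0$ in an untilted block, and
\[
g_b\,(g_b+4v_bd_a)=0,\qquad v_bg_i-v_ig_b=0
\]
in a tilted one. As $v_bd_a\neq0$ on $X_F$, they too define $X_F$ locally and have independent differentials. Thus $X_F$ is open in $Z$, and it is also closed. The same is true of the other members of the family. Finally, restrict to the subspace defined by the $j-r$ affine equations.
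\end{proof}

The next lemma is a standard count of critical points, in the manner of \cite{MilB,NR}.

\begin{lem}\label{Lbez}
Let $q_1,\ldots,q_r$ be polynomials of degree at most $2$ on $\bbR^m$. Let $X$ be a union of components of their common zero set, along which their differentials are independent. Then $\beta(X)\leq2^r\binom mr$. If $r\leq1$, then $\beta(X)\leq2^r$.
\end{lem}

\begin{proof}
The last statement holds because $\bbR^m$ is connected and a real quadric has at most two components.

For almost every point $O$, the function $|P-O|^2$ on $X$ has only nondegenerate critical points \cite[Thm.\ 6.6]{MilM}. Each component of $X$ is closed and so contains a point nearest to $O$. With its Lagrange multipliers $t_1,\ldots,t_r$, that point is a nonsingular solution of
\[
q_1(P)=\cdots=q_r(P)=0,\qquad P-O=\sum_i t_i\nabla q_i(P).
\]
In the variables $(P,t)$ these are $r$ equations of bidegree at most $(2,0)$ and $m$ of bidegree at most $(1,1)$. By the bihomogeneous B\'ezout theorem \cite{MS}, the number of isolated complex solutions is at most the coefficient of $y^mz^r$ in $(2y)^r(y+z)^m$, which is $2^r\binom mr$.
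\end{proof}

\begin{lem}\label{Llow}
Let $\Phi$ be symmetric and $d\leq3$. For almost every $\bQ$, every family of $2^r$ flats satisfies $\beta(X_{[F]})\leq2^r$.
\end{lem}

\begin{proof}
We may assume $\bQ$ is regular and $j=\rk F\leq d$. Lemmas \ref{Lfamily} and \ref{Lbez} settle the cases $r\leq1$ and $j=d$. Since $r\leq j$, there remains only $d=3$ and $j=r=2$. Then $F$ is defined by two disjoint edges with nonzero gains $c_1,c_2$ and vectors $a_1,a_2$, and $X_{[F]}$ consists of four curves $X_s$, one for each $s=(\pm c_1,\pm c_2)$. For almost every $\bQ$, the vectors $a_1$ and $a_2$ are independent, $|a_e|\neq|c_e|$, and $|u(s)|\neq1$ for all four $s$. If some $|a_e|<|c_e|$, the curves are empty. If all $|u(s)|<1$, each curve is connected by Lemma \ref{Lcell}. So assume that $|a_e|>|c_e|$ for both edges and that $|u(s)|>1$ for some $s$, and hence also for $-s$.

First we count unbounded components. Put $P=w/\tau$ with $|w|=1$ and $\tau>0$. By \eqref{Elin} the equations of $X_s$ become
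\[
a_e\cdot w=s_e\,|w-\tau Q_{j(e)}|+\tau\kappa_e\qquad(e=1,2).
\]
At $\tau=0$ they read $a_e\cdot w=s_e$. If $|u(s)|>1$ there is no solution on the unit sphere, so $X_s$ is bounded. If $|u(s)|<1$ there are two solutions, and they are nonsingular because they lie outside the span of $a_1$ and $a_2$. Then $X_s$ meets each large sphere about the origin in exactly two points. An unbounded component is a properly embedded line and uses at least two of these points, so there is at most one. Thus $X_{[F]}$ has at most two unbounded components.

The compact components lie in a transverse intersection of two quadrics, so they survive a small change in the quadrics. After such a change the complex projective intersection is a smooth curve of genus $1$. By Harnack's theorem a smooth real curve of genus $g$ has at most $g+1$ components. Hence $X_{[F]}$ has at most two compact components, and at most four components in all.
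\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
(a) A flat $F$ of rank at most $d$ is defined by a forest with $\rk F$ edges, so Lemma \ref{Lcell} describes $X_F$. The other $X_F$ are empty by regularity. If $\eset\neq X_F\subseteq X_G$, then $X_F=X_{F\cap G}$, and comparison of dimensions shows that $F\subseteq G$. This proves the isomorphism. The upper and lower bounds now coincide in Lemma \ref{Lsand} and in \eqref{Efaces}, which gives the remaining assertions.

(b) The separated configurations form an open set, which is nonempty by \eqref{Edilate}. By Lemma \ref{Lreg} it contains a regular configuration, so (a) gives the lower bound. If $\bQ$ is regular, a family of $2^r$ flats of rank $j\leq d$ has
\[
\beta(X_{[F]})\leq2^r\binom{d-j+r}{d-j}\leq2^r\binom dj
\]
by Lemmas \ref{Lfamily} and \ref{Lbez}. Summing over families in Lemma \ref{Lsand} proves the upper bound for regular $\bQ$. Lemma \ref{Lreg} extends it to every $\bQ$.

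(c) Repeat that summation, in Lemma \ref{Lsand} and in \eqref{Efaces}, with the bound of Lemma \ref{Llow}.
\end{proof}

\begin{exam}\label{Xasym}
Symmetry is needed in (c). Let $\Phi$ consist of three disjoint edges with nonzero gains, so that $N_2(\Phi)=7$. On a bounded set, the convex side of a branch of a hyperbola can approximate any strip. Three strips of equal width, with their center lines through one point at angles of $60^\circ$, have all $8$ possible membership patterns. So for suitable gains $M_2(\Phi)=8$.
\end{exam}

\section{General position}\label{generic}

Separation was defined by inequalities, but it has an intrinsic meaning. It says that the hyperboloids have all the intersections that generic hyperplanes would have.

\begin{prop}\label{Pintrinsic}
Let $\Phi$ be symmetric with no zero gains, and let $\bQ$ be regular. Then $\bQ$ is separated if and only if $\bigcap_{e\in T}h(e)\neq\eset$ for every forest $T$ with at most $d$ edges.
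\end{prop}

\begin{proof}
Necessity is in Lemma \ref{Lcell}. For sufficiency take such a forest and a nonzero $\lambda$. Choose $s_e=\pm c_e$ with $\lambda_es_e\geq0$. By symmetry there are points $P^+$ and $P^-$ at which $d_i-d_j$ equals $s_e$ and $-s_e$, respectively, for every edge $e$ of $T$. Subtracting the two instances of \eqref{Elin} we find
\[
a_e\cdot(P^+-P^-)=s_e\big(d_j(P^+)+d_j(P^-)\big).
\]
Now $d_j(P^+)+d_j(P^-)=d_i(P^+)+d_i(P^-)\geq|P^+-P^-|$. Equality would put both $Q_i$ and $Q_j$ on the segment $[P^-,P^+]$. Then $|c_e|=|a_e|$, so a reference point would lie on $h(e)$, contrary to regularity. Therefore
\[
\Big(\sum\lambda_ea_e\Big)\cdot(P^+-P^-)>|P^+-P^-|\sum|\lambda_ec_e| ,
\]
and \eqref{Esep} follows.
\end{proof}

Next is the answer to Research Problem 11 of \cite{PDS}.

\begin{thm}\label{Tgeneric}
Let $d\leq3$ and let $\Phi$ be symmetric with at least one nonzero gain. The configurations that have $M_d(\Phi)$ outcomes form an open set which is not dense in $(\bbE^d)^n$. However, the fraction they occupy of the ball of radius $\rho$ about the origin tends to $1$ as $\rho\to\infty$.
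\end{thm}

\begin{proof}
Openness follows from Lemma \ref{Lreg}. Take an edge with $c_e\neq0$. On the open set where $|a_e|<|c_e|$, the family consisting of its hyperplane and the opposite one has $X_{[F]}=\eset$. Lemmas \ref{Lsand}, \ref{Llow} and \ref{Lreg} then give $\out(\Phi;\bQ)\leq N_d(\Phi)-2$ throughout that set. For the last assertion, the separated fraction of the ball tends to $1$ by \eqref{Edilate}, and almost every separated configuration attains the maximum by Theorem \ref{Tmain}.
\end{proof}

\begin{exam}\label{Xfar}
Density fails even among candidates that are arbitrarily far apart. Let $d=2$, $n\geq4$ and $R_{ij}=\{\pm\delta_{ij}\}$, numbered so that $\delta_{12}\geq\delta_{34}$. Put $Q_1,Q_2$ at $(\xi\pm l_1,0)$ and $Q_3,Q_4$ at $(\pm l_2,0)$, where $0<\xi<\delta_{12}/2$ and $l_2\gg l_1\gg\delta_{12}$. The two hyperbolas are $x=\xi\pm\alpha_1(y)$ and $x=\pm\alpha_2(y)$, where
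\[
\alpha_1(y)=\tfrac12\delta_{12}\sqrt{1+y^2/b_1^2},\qquad\alpha_2(y)=\tfrac12\delta_{34}\sqrt{1+y^2/b_2^2},\qquad 0<b_1<b_2 .
\]
They meet only where $\alpha_1-\alpha_2=\xi$. As $\alpha_1-\alpha_2$ is a strictly increasing function of $y^2$, there are at most two common points. The intersections are transverse if $\xi\neq\alpha_1(0)-\alpha_2(0)$, and the hyperbolas have no common point at infinity, so the bound of two persists nearby. Thus a family of four flats has at most two points. Wherever we put the other candidates, there is a neighborhood in which the maximum is missed.
\end{exam}

\section{High dimensions}\label{high}

Parts (a) and (b) of Theorem \ref{Tmain} might suggest that (c) is true in all dimensions. It is not.

\begin{thm}\label{Thigh}
\begin{enumerate}
\item[(a)] For every $d\geq6$ there is a symmetric gain graph $\Phi$ whose hyperbolic arrangement has more than $N_d(\Phi)$ regions for a nonempty open set of configurations $\bQ$.
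\item[(b)] For every $d\geq12$ there is a symmetric gain graph $\Phi$ with $M_d(\Phi)>N_d(\Phi)$.
\end{enumerate}
\end{thm}

Curves cut out by arbitrary quadrics can have very many components \cite{DIK}. We need such a curve on hyperboloids of revolution. For (b) we also need further hyperboloids that tell its pieces apart without wasting any intersections.

\subsection{A curve with many circles}\label{curve}

Put $r=d-1$ and use coordinates $x,y_0,y_1,\ldots,y_{r-1}$ in which
\[
|P|^2=x^2+(r-1)y_0^2+y_1^2+\cdots+y_{r-1}^2 .
\]
Choose $r-1$ \emph{gaps} $(p_i-\eta,p_i+\eta)$ whose closures are disjoint and lie in $(-1,1)$. Let
\[
g_0(x)=1-x^2,\qquad g_i(x)=(x-p_i)^2-\eta^2\quad(1\leq i<r),
\]
and let $C$ be the curve defined by the $r$ equations $e_i=y_i^2-g_i(x)=0$. The roots of the $g_i$ are simple and distinct, so the differentials of the $e_i$ are independent along $C$. The projection of $C$ to the $x$-axis is $[-1,1]$ with the gaps removed, a union of $r$ closed intervals. Over each interval one $y_i$ vanishes at the left end, another vanishes at the right end, and the remaining $r-2$ have constant signs on each component. Hence $C$ consists of $r2^{r-2}$ circles.

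The same curve is defined by
\[
q_0=(r-1)e_0+e_1+\cdots+e_{r-1},\qquad q_i=q_0-e_i\quad(1\leq i<r).
\]
The quadratic parts of these polynomials are $|P|^2-x^2$ and $|P|^2-y_i^2$.

\begin{lem}\label{Lapprox}
Each $q_i$ is a limit of polynomials whose zero sets are hyperboloids of revolution of two sheets. So is the polynomial that defines a pair of distinct parallel hyperplanes.
\end{lem}

\begin{proof}
In suitable orthonormal coordinates $(t,z)\in\bbR\times\bbR^{d-1}$ we have $q_i=|z|^2-\alpha t-\gamma$. Replace it by $|z|^2-\epsilon t^2-\alpha't-\gamma$, where $\alpha'\neq0$ is near $\alpha$ and $\epsilon>0$ is so small that $\alpha'^2>4\epsilon\gamma$. For parallel hyperplanes, replace $t^2-\gamma$ by $t^2-\gamma-\epsilon|z|^2$.
\end{proof}

Every such hyperboloid has an equation $\big||P-Q|-|P-Q'|\big|=\delta$ with $\delta>0$.

\begin{proof}[Proof of Theorem \ref{Thigh}(a)]
Replace the $q_i$ by nearby hyperboloids, with equations $\psi_i(P)=\delta_i$, where $\psi_i$ is the absolute difference of the distances to the foci. The circles of $C$ persist as components of the intersection, and $\psi=(\psi_0,\ldots,\psi_{r-1})$ is a submersion along them. Enclose them in disjoint compact neighborhoods $K$ such that $\psi\neq\delta$ on $\partial K$. For small $\epsilon$, the box $\prod[\delta_i,\delta_i+\epsilon]$ lies in every $\psi(K)$ and misses every $\psi(\partial K)$.

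Let $\Phi$ consist of $r$ disjoint pairs of vertices. The gains on the $i$th pair are $k$ numbers in $(\delta_i,\delta_i+\epsilon)$ and their negatives. Take the foci as reference points. Each of the $(k-1)^r$ open boxes between consecutive positive gains gives a region inside each $K$, and this remains so when the reference points move slightly. Thus there are at least $r2^{r-2}(k-1)^r$ regions, whereas $N_d(\Phi)=(2k+1)^r$. Since $r\geq5$, the first number is the greater when $k$ is large.
\end{proof}

\subsection{Telling the pieces apart}\label{apart}

Now let $r\geq11$. Fix $r-6$ distinct \emph{centers} in $(-1,1)$. At five of the centers $\xi$ put two gaps, with $p_i=\xi\pm2\eta$. At each other center $\xi$ put one gap, with $p_i=\xi$. The number $\eta$ will be small. The five intervals $[\xi-\eta,\xi+\eta]$ between twin gaps are \emph{short}, and the other intervals of the projection of $C$ are \emph{long}. Let $U$ be the union of the $5\cdot2^{r-2}$ circles over the short intervals.

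Call a hyperplane \emph{full} if it meets $C$ in exactly $2^r$ points, all transversally and none in $U$. Since $C$ is compact, the full hyperplanes form an open set.

\begin{lem}\label{Lfull}
If $\eta$ is small enough, then every point of $C\setminus U$ lies on a full hyperplane, and any two circles of $U$ are strictly separated by a full hyperplane.
\end{lem}

\begin{proof}
If $c$ is interior to a long interval, the hyperplane $x=c$ is full. Such hyperplanes cover the points over the interiors of the long intervals, and they separate circles that lie over different short intervals.

Consider next a hyperplane $y_i=\lambda(x-c)$. It meets $C$ over the roots of the quadratic equation
\begin{equation}\label{Eroots}
g_i(x)=\lambda^2(x-c)^2 .
\end{equation}
A simple root interior to a long interval gives $2^{r-1}$ transverse points, one for each choice of signs of the $y$'s other than $y_i$.

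Let $c$ be an end of a long interval, with $g_i(c)=0$. One root of \eqref{Eroots} is $c$. The hyperplane contains all $2^{r-1}$ points of $C$ over $c$, and it is transverse there because the tangent to $C$ is parallel to the $y_i$-axis. The other root is $c+g_i'(c)/(\lambda^2\mp1)$, where $\pm1$ is the leading coefficient of $g_i$. For large $\lambda$ this root is interior to the long interval. So the hyperplane is full, and the first assertion is proved.

Two circles over the same short interval, with center $\xi$, differ in the sign of some $y_i$ that does not belong to the two gaps at $\xi$. In the limit $\eta=0$ we have $g_i(\xi)>0$. Take $c=\xi$ and fix $\lambda$ so large that, for $\eta=0$, equation \eqref{Eroots} has two simple roots in $(-1,1)$ and neither is a center. For small $\eta$ both roots are interior to long intervals, so the hyperplane is full. Also $|\lambda(x-\xi)|\leq\lambda\eta<\sqrt{g_i(x)}$ on the short interval, so the hyperplane separates the two circles. Only finitely many pairs $(i,\xi)$ occur, so one $\eta$ serves for all.
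\end{proof}

By a \emph{slab} we mean a pair of distinct parallel hyperplanes, its \emph{walls}.

\begin{lem}\label{Lslabs}
For some $m$ there are $m$ slabs and more than $2^r(2m+1)$ points of $C$, none on a wall, such that any two of the points are separated by a wall.
\end{lem}

\begin{proof}
The hyperplanes of a nonempty open set sweep out an open subset of space. By Lemma \ref{Lfull} and compactness of $C\setminus U$, there is therefore a compact set $\cK$ of full hyperplanes whose interior contains a hyperplane through each point of $C\setminus U$ and a hyperplane separating each two circles of $U$.

Call two distinct points of $C$ an \emph{admissible pair} unless they lie on the same circle of $U$. Every admissible pair is strictly separated by an interior member of $\cK$. Indeed, if one of the points is outside $U$, we can shift or tilt slightly a hyperplane through that point.

By compactness and transversality there is $\epsilon>0$ such that no member of $\cK$ meets an arc of $C$ of length less than $\epsilon$ twice. The admissible pairs that are not joined by such an arc form a compact set. So finitely many interior members of $\cK$, say $m$, suffice to separate all these pairs strictly. Replace each of them by a thin slab. We can choose the walls in $\cK$, so near the original hyperplanes that they still separate all these pairs, and so that no two walls meet on $C$.

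The walls meet $C$ in $2m\cdot2^r$ distinct points and miss $U$. They therefore cut $C$ into at least $2m\cdot2^r+5\cdot2^{r-2}$ pieces, which is more than $2^r(2m+1)$. Choose a point in each piece. Any two of these form an admissible pair. If they are joined by an arc of length less than $\epsilon$, that arc meets a wall, and crosses it exactly once. Otherwise they are separated by the choice of the slabs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thigh}(b)]
Take the $m$ slabs and the $p>2^r(2m+1)$ points of Lemma \ref{Lslabs}. By Lemma \ref{Lapprox} replace the slabs by hyperboloids, in such a way that each point keeps its position relative to each wall. Then replace the $q_i$ by nearby hyperboloids $\psi_i=\delta_i$. By the implicit function theorem the points can be moved slightly onto the intersection of these $r$ hyperboloids, and $\psi$ is a submersion at the moved points.

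Let $\Phi$ consist of $r+m$ disjoint pairs of vertices, placed at the foci. Each of the last $m$ pairs has the two gains that define its hyperboloid. The $i$th of the first $r$ pairs has $k$ gains very near $\delta_i$, together with their negatives. Near each of the $p$ points, $\psi$ takes all $(k+1)^r$ positions relative to those gains, while the position relative to the last $m$ hyperboloids stays fixed. Hence
\[
M_d(\Phi)\geq p\,(k+1)^r .
\]
On the other hand, a flat of $\Phi$ is a choice of at most one edge from each pair, and it has $|\mu|=1$. Since $d=r+1$,
\[
N_d(\Phi)=(2k)^r(2m+1)+O(k^{r-1})
\]
as $k\to\infty$ with $m$ fixed. For large $k$ this is less than $p\,(k+1)^r$.
\end{proof}

\section{Enumeration for voters}\label{voter}

We return to the voters of \cite[\S12]{PDS}, who compare every pair of candidates.

\subsection{Preference or neutrality}

This is the voter of the introduction, for whom $R_{ij}=\{\pm\delta_{ij}\}$. She is neutral when a difference of distances is exactly $\delta_{ij}$. Such borderline positions do not affect the maximum. Given finitely many voters, shrink the whole configuration of voters and candidates slightly. No preference changes, and no voter is then on a boundary. So the greatest number of preference systems is $M_d(\Phi)$, and the next corollary solves Research Problem 10 of \cite{PDS}.

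\begin{cor}\label{Cplane}
Let $\tau$ be the number of triples of candidates in which one of the three thresholds is the sum of the other two. In the plane the greatest number of preference systems is
\[
1+n(n-1)+12\binom{n+1}{4}-2\tau .
\]
In $3$-space, with equal thresholds, it is
\[
1+n(n-1)+12\binom{n+1}{4}+8\binom{\binom n2}{3}-8\binom n3-18\binom n4 .
\]
\end{cor}

\begin{proof}
By Theorem \ref{Tmain}(c) we need only compute Whitney numbers. There are $n(n-1)$ edges, and $4\binom{\binom n2}{2}=12\binom{n+1}4$ forests of two edges. Each such forest is a flat with $|\mu|=1$ unless it lies in a balanced triangle, that is, a triangle whose gains sum to zero. A balanced triangle contains three of the forests and has $|\mu|=2$. There are $2\tau$ balanced triangles. This gives the first formula.

With equal thresholds no triangle is balanced. There are $8\binom{\binom n2}{3}-8\binom n3$ forests of three edges. Each is a flat with $|\mu|=1$ unless it lies in a balanced quadrilateral, which contains four of them and has $|\mu|=3$. Four vertices support three quadrilaterals, and each can be balanced in six ways.
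\end{proof}

The case $\tau=0$ is \eqref{Eplane}. With equal thresholds the preference systems are semiorders \cite{Luce,Stan}. For $n=3,4,5$ the maximum is $19,73,201$ in the plane and $19,183,991$ in space. As a check, $19$ and $183$ are the numbers of all semiorders on three and four labelled objects.

\subsection{Degrees of preference}

A voter who grades her preferences in equal steps has $R_{ij}=\{0,\pm\delta,\ldots,\pm k\delta\}$. The characteristic polynomial of $\Latb\Phi$ is then $\prod_{i=1}^{n-1}(\lambda-nk-i)$ \cite[\S11.4]{PDS}. So Theorem \ref{Tmain} has the following consequence.

\begin{cor}
For this voter and $d\leq3$,
\[
M_d(\Phi)=\sum_{j=0}^d\sigma_j(nk+1,\,nk+2,\,\ldots,\,nk+n-1),
\]
where $\sigma_j$ is the $j$th elementary symmetric function. In any dimension this is the number of outcomes for regular, separated candidates. \hfill$\square$
\end{cor}

When $k=0$ we recover the formula of Good and Tideman.

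\subsection{Many candidates}

\begin{cor}\label{Casym}
Fix $d,m\geq1$. Let $\Phi$ be symmetric, with $m$ gains for every pair of its $n$ vertices. Then, uniformly in the gains,
\[
M_d(\Phi)=N_d(\Phi)\big(1+O(n^{-2})\big)\sim\frac{1}{d!}\Big(\frac{mn^2}{2}\Big)^d .
\]
\end{cor}

\begin{proof}
Let $q=m\binom n2$. Induction with \eqref{Emu} shows that $|w_j|\leq\binom qj$. So the two bounds of Theorem \ref{Tmain}(b) differ by $O(n^{2d-2})$. Every set of $d$ disjoint edges is a flat, and there are $(1+o(1))\,q^d/d!$ such sets. Hence $|w_d|\sim q^d/d!$.
\end{proof}

\section{Further research}\label{open}

The gain graphs of Section \ref{high} compare few pairs of candidates, with many thresholds each. They say nothing about the voters of Section \ref{voter}.

\begin{resprob}
Let $d\geq4$ and $R_{ij}=\{\pm\delta_{ij}\}$ for all pairs. Is $M_d(\Phi)=N_d(\Phi)$, at least when $n$ is large?
\end{resprob}

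\begin{resprob}
Find the least dimension in which a symmetric gain graph can have more than $N_d(\Phi)$ regions for an open set of configurations, and the least in which it can have more than $N_d(\Phi)$ outcomes. We have shown that the first is between $4$ and $6$ and the second between $4$ and $12$.
\end{resprob}

Finally, suppose the voter has a prior bias $v_i$ toward each candidate and ranks them by the numbers $d_i(P)-v_i$. The gain graph is balanced and complete, but not symmetric. By Theorem \ref{Tmain}(a), regular separated candidates give the Good--Tideman number of rankings. Example \ref{Xasym} suggests that other positions may give more.

\begin{resprob}
Find the greatest number of rankings for a biased voter in the plane.
\end{resprob}

\begin{thebibliography}{99}

\bibitem{ADKZ} N.~Alon, C.~Defant, N.~Kravitz, and D.~G. Zhu, Ordering candidates via vantage points. arXiv:2308.05208.

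\bibitem{Bis} T.~Bisztriczky, On separated families of convex bodies. \emph{Arch.\ Math.} 54 (1990), 193--199.

\bibitem{Cap} S.~E. Cappell, J.~E. Goodman, J.~Pach, R.~Pollack, M.~Sharir, and R.~Wenger, Common tangents and common transversals. \emph{Adv.\ Math.} 106 (1994), 198--215.

\bibitem{Car} A.~Carbonero, B.~A. Castellano, G.~Gordon, C.~Kulick, B.~Ohlinger, and K.~Schmitz, Permutations of point sets in $\bbR^d$. arXiv:2106.14140.

\bibitem{DIK} A.~Degtyarev, I.~Itenberg, and V.~Kharlamov, On the number of components of a complete intersection of real quadrics. arXiv:0806.4077.

\bibitem{Des} P.~Deshpande, On a generalization of Zaslavsky's theorem for hyperplane arrangements. arXiv:1111.1251.

\bibitem{ER} R.~Ehrenborg and M.~Readdy, Manifold arrangements. arXiv:1210.0910.

\bibitem{GT} I.~J. Good and T.~N. Tideman, Stirling numbers and a geometric structure from voting theory. \emph{J. Combin.\ Theory Ser.\ A} 23 (1977), 34--45.

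\bibitem{GP} V.~Guillemin and A.~Pollack, \emph{Differential Topology}. Prentice-Hall, 1974.

\bibitem{KOTT} H.~Kamiya, P.~Orlik, A.~Takemura, and H.~Terao, Ranking patterns of the unfolding model and arrangements. arXiv:math/0404343.

\bibitem{Luce} R.~D. Luce, Semiorders and a theory of utility discrimination. \emph{Econometrica} 24 (1956), 178--191.

\bibitem{MilM} J.~Milnor, \emph{Morse Theory}. Princeton University Press, 1963.

\bibitem{MilB} J.~Milnor, On the Betti numbers of real varieties. \emph{Proc.\ Amer.\ Math.\ Soc.} 15 (1964), 275--280.

\bibitem{MS} A.~Morgan and A.~Sommese, A homotopy for solving general polynomial systems that respects $m$-homogeneous structures. \emph{Appl.\ Math.\ Comput.} 24 (1987), 101--113.

\bibitem{NR} J.~Nie and K.~Ranestad, Algebraic degree of polynomial optimization. \emph{SIAM J. Optim.} 20 (2009), 485--502.

\bibitem{Stan} R.~P. Stanley, Hyperplane arrangements, interval orders, and trees. \emph{Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.} 93 (1996), 2620--2625.

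\bibitem{War} H.~E. Warren, Lower bounds for approximation by nonlinear manifolds. \emph{Trans.\ Amer.\ Math.\ Soc.} 133 (1968), 167--178.

\bibitem{FUTA} T.~Zaslavsky, \emph{Facing Up to Arrangements: Face-Count Formulas for Partitions of Space by Hyperplanes}. Mem.\ Amer.\ Math.\ Soc., No.\ 154, 1975.

\bibitem{CATD} T.~Zaslavsky, A combinatorial analysis of topological dissections. \emph{Adv.\ Math.} 25 (1977), 267--285.

\bibitem{PDS} T.~Zaslavsky, Perpendicular dissections of space. \emph{Discrete Comput.\ Geom.} 27 (2002), 303--351. arXiv:1001.4435.

\end{thebibliography}

\end{document}
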